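\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\title[Singular values and $\Gamma$-expansions]
{Singular values and the full $\Gamma$-expansion of level two large
deviations rate functionals of non-reversible Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

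\begin{abstract}
Consider a sequence of irreducible, not necessarily reversible, Markov
chains on finite sets. Let $\ms I_n$ be their level two large
deviations rate functionals, and $s_1(n)\le s_2(n)\le\cdots$ the
singular values of their generators. We prove that a single gap,
$s_m(n)/s_{m+1}(n)\to0$, yields, along subsequences, all metastable
terms of the $\Gamma$-expansion of $\ms I_n$. The speeds are
reciprocals of singular values, and each term is the rate functional
of a finite state chain. For reversible chains the gap is necessary
for convergence in total variation to such a functional; for general
chains it is necessary for this convergence to be stable under bounded
perturbations. We also show that the expansion of Landim, Misturini and
Sau holds, along the whole sequence, without reversibility, as they
conjectured. The theory is applied to small random perturbations of
dynamical systems, whose stationary state is unknown.
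\end{abstract}

\subjclass[2020]{Primary 60F10; 60J27, 60J60}
\keywords{Large deviations, $\Gamma$-convergence, Metastability,
Non-reversible Markov chains, Singular values}

\maketitle

\section{Introduction}

The level two rate functional of Donsker and Varadhan \cite{dv1} gives
the cost for a Markov process to spend its time according to a
prescribed distribution. For a sequence of processes with several
locally stable states, this cost takes different orders of
magnitude. They are separated by an expansion
\begin{equation}
\label{exp}
\ms I_n \;=\; \ms I^{(0)} \;+\; \sum_{p=1}^{\mf q}
\frac1{\theta^{(p)}_n}\,\ms I^{(p)}\;,
\end{equation}
understood in the sense of $\Gamma$-convergence, in which the speeds
$\theta^{(p)}_n$ are the metastable time-scales.

Such an expansion was first derived by Di Ges\`u and Mariani \cite{gm}
for reversible diffusions in a generic potential, and then in
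\cite{bgl,l23} for chains on a fixed finite set. Landim, Misturini and
Sau \cite{lms} proved \eqref{exp} for reversible chains on growing state
spaces, under hypotheses on the wells, on the mean jump rates among
them and on the relaxation inside them. They conjectured that
reversibility could be dropped. Later works rely on the resolvent
characterisation of metastability \cite{res}. They cover reversible
zero-range processes \cite{choi}, reversible diffusions \cite{llm} and
non-reversible diffusions on the circle \cite{lm}. The most general
result known to us is due to Kim and Seo \cite{ks}, who turn a complete
hierarchy of resolvent limits into an expansion without using
reversibility. In these works the time-scales and the reduced chains are
an input, obtained beforehand by model-dependent methods. Both
\cite{lm} and \cite{ks} single out as a central open problem the case
in which the stationary state is not explicit.

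The purpose of this article is to show that the expansion exists
without this input. Theorem \ref{mt1} assumes only a gap between two
consecutive singular values of the generator. It produces, along
subsequences, the speeds, the wells and the reduced chains, and gives
$\Gamma$-convergence in total variation. Theorem \ref{mt2} deduces the
full expansion \eqref{exp}, and Theorem \ref{mt3} states in which sense
the gap is necessary. Theorem \ref{mt4} settles the conjecture of
\cite{lms}: under the hypotheses of that article, the expansion holds
along the whole sequence for non-reversible chains.

The gap can be checked by crude estimates which do not involve the
stationary state. In Theorem \ref{mt5} we do this for random walks and
elliptic diffusions on the torus whose drift has finitely many
attractors, which may be limit cycles or chaotic sets. In the periodic
elliptic setting, this removes the hierarchy assumption of \cite{ks},
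at the price of passing to a subsequence.

The idea that a separation in the spectrum creates metastable states is
old; see Davies \cite{dav} for symmetric semigroups, and
\cite{gs,mac} for non-reversible dynamics. The proof in \cite{gm} is
also spectral. The use of the second singular value as the relaxation
rate of a non-reversible chain is due to Chatterjee \cite{cha}. We
construct the wells with the higher-order Cheeger inequality
\cite{lot,mic}, and we take the use of the trace process from
\cite{bl,bgl,lms}.

Two limitations should be stated. Outside Theorem \ref{mt4} we do not
compute the speeds or the reduced rates, and the passage to a
subsequence cannot be avoided under our hypotheses (Remark
\ref{rmsub}). Also, we do not claim that the trajectories converge to
the reduced chains. These chains matter only through their rate
functionals, which do not determine a non-reversible generator
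\cite{kl}.

\section{Setting and main results}

\subsection{Setting}

Let $\Xi$ be a compact metric space, $\ms P(\Xi)$ the set of
probability measures on $\Xi$ with the weak topology, and
$\Xi_n\subset\Xi$ a sequence of finite sets. Consider an irreducible
continuous-time Markov chain on $\Xi_n$ with jump rates $R_n(x,y)$,
generator $\ms L_n$ and stationary state $\pi_n$. Its rate functional is
\begin{equation}
\label{dv}
\ms I_n(\mu)\;=\;\sup_{u>0}\;-\int\frac{\ms L_nu}{u}\,d\mu\;,
\qquad \mu\in\ms P(\Xi_n)\;,
\end{equation}
extended by $+\infty$ to $\ms P(\Xi)$. The same formula defines the rate
functional of any generator on a finite set, irreducible or not. It is
finite, convex and lower semicontinuous, and it vanishes exactly at the
stationary states \cite{dv1,l23}.

We write $\alpha_n\prec\beta_n$ if $\alpha_n/\beta_n\to0$. A statement
holds \emph{along subsequences} if every subsequence has a further one
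along which it is true. The objects in the statement may depend on this
subsequence. The symbol $\chi_A$ stands for the indicator of $A$, and
$C$ for a constant independent of $n$.

\subsection*{$\Gamma$-expansion}

Recall that $F_n$ $\Gamma$-converges to $F$ if
$\liminf F_n(\mu_n)\ge F(\mu)$ whenever $\mu_n\to\mu$, and if each $\mu$
is the limit of a sequence with $\limsup F_n(\mu_n)\le F(\mu)$. The next
definition is that of \cite{lms}.

\begin{definition}
\label{def1}
Speeds $1=\theta^{(0)}_n\prec\theta^{(1)}_n\prec\cdots\prec
\theta^{(\mf q)}_n$ and functionals $\ms I^{(0)},\dots,\ms I^{(\mf q)}$
on $\ms P(\Xi)$ form a \emph{full $\Gamma$-expansion} of $\ms I_n$ if
\begin{itemize}
\item[(a)] $\theta^{(p)}_n\ms I_n$ $\Gamma$-converges to $\ms I^{(p)}$
for $0\le p\le\mf q$;
\item[(b)] the set where $\ms I^{(p+1)}$ is finite is the zero set of
$\ms I^{(p)}$ for $0\le p<\mf q$;
\item[(c)] $\ms I^{(\mf q)}$ has exactly one zero.
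\end{itemize}
\end{definition}

A \emph{hierarchy} is a family of Markov chains $\bb X^{(p)}$ on
$S_p=\{1,\dots,\mf n_p\}$, $1\le p\le\mf q$, such that $\bb X^{(p)}$ has
exactly $\mf n_{p+1}$ closed irreducible classes $\mf R^{(p)}_c$,
$c\in S_{p+1}$, and $\mf n_{\mf q+1}=1$. Let $M^{(p)}_c$ be the
stationary state supported on $\mf R^{(p)}_c$, and $\bb I^{(p)}$ the rate
functional of $\bb X^{(p)}$. Given measures
$\pi^{(1)}_j\in\ms P(\Xi)$, $j\in S_1$, with disjoint supports, let
$\pi^{(p+1)}_c=\sum_jM^{(p)}_c(j)\,\pi^{(p)}_j$ and
\begin{equation}
\label{lift}
\ms I^{(p)}(\mu)\;=\;
\begin{cases}
\bb I^{(p)}(\omega)&\text{if }\mu=\sum_j\omega_j\,\pi^{(p)}_j,\;
\omega\in\ms P(S_p),\\
+\infty&\text{otherwise.}
\end{cases}
\end{equation}
The zero set of $\ms I^{(p)}$ is the convex hull of the measures
$\pi^{(p+1)}_c$. Hence these functionals always satisfy (c), and (b) for
$p\ge1$.

For each $p$, let $\ms V^{p,j}_n$, $j\in S_p$, be disjoint non-empty
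subsets of $\Xi_n$, and let $\pi^{p,j}_n$ be $\pi_n$ conditioned to
$\ms V^{p,j}_n$. We say that these wells \emph{follow the hierarchy} if
\begin{equation}
\label{nest}
\ms V^{p+1,c}_n=\bigcup_{j\in\mf R^{(p)}_c}\ms V^{p,j}_n\;,\qquad
\frac{\pi_n(\ms V^{p,j}_n)}{\pi_n(\ms V^{p+1,c}_n)}\to M^{(p)}_c(j)
\quad\text{for } j\in\mf R^{(p)}_c\;.
\end{equation}
In this case, if $\pi^{1,j}_n\to\pi^{(1)}_j$ for all $j$, then
$\pi^{p,j}_n\to\pi^{(p)}_j$ for all $p$ and $j$.

\subsection*{Strong $\Gamma$-convergence}

Our proofs yield a convergence which does not refer to the topology of
$\Xi$. Let $\ms V^j_n$, $j\in S$, be finitely many disjoint non-empty
subsets of $\Xi_n$. Set $\pi^j_n=\pi_n(\,\cdot\,|\,\ms V^j_n)$ and
$\pi^\omega_n=\sum_j\omega_j\pi^j_n$, and denote by $\|\cdot\|_1$ the
$\ell^1$ norm of a measure.

\begin{definition}
Functionals $F_n$ on $\ms P(\Xi_n)$ \emph{converge strongly} to
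$\bb I\colon\ms P(S)\to[0,\infty)$, with wells $\ms V^j_n$, if
\begin{itemize}
\item[(S1)] $\min_{\omega\in\ms P(S)}\|\mu_n-\pi^\omega_n\|_1\to0$
whenever $F_n(\mu_n)$ is bounded;
\item[(S2)] $\liminf F_n(\mu_n)\ge\bb I(\omega)$ whenever
$\|\mu_n-\pi^\omega_n\|_1\to0$;
\item[(S3)] for each $\omega$ there is a sequence with
$\|\mu_n-\pi^\omega_n\|_1\to0$ and
$\limsup F_n(\mu_n)\le\bb I(\omega)$.
\end{itemize}
\end{definition}

If the measures $\pi^j_n$ converge weakly to measures with disjoint
supports, strong convergence implies $\Gamma$-convergence on
$\ms P(\Xi)$ to the functional built from $\bb I$ as in \eqref{lift}.

\subsection*{Singular values}

Let $\<\cdot,\cdot\>$ and $\|\cdot\|$ be the scalar product and the norm
of $L^2(\pi_n)$. The singular values of $\ms L_n$ are
\begin{equation}
\label{sv}
s_k\;=\;s_k(n)\;=\;\min_{\dim E=k}\;\max_{f\in E,\,\|f\|=1}
\|\ms L_nf\|\;,
\end{equation}
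with $s_k=\infty$ if $k>|\Xi_n|$. Thus $0=s_1<s_2\le s_3\le\cdots$. For a
reversible chain they are the eigenvalues of $-\ms L_n$.

\subsection*{Trace process}

The trace on $W\subset\Xi_n$ is obtained by deleting the time spent
outside $W$. It is an irreducible Markov chain with stationary state
$\pi_n(\,\cdot\,|\,W)$, and its jump rates increase as $W$ decreases. Its
generator maps $f\colon W\to\bb R$ to the restriction to $W$ of
$\ms L_n\tilde f$, where $\tilde f$ is the extension of $f$ which is
harmonic outside $W$; see \cite{bl,bgl}.

\subsection{Hypotheses}

The first hypothesis comes from \cite{lms}. The second one is new.

\begin{itemize}
\item[\bf(H0)] $\ms I_n$ $\Gamma$-converges to a functional
$\ms I^{(0)}$ whose zero set is the convex hull of
$\delta_{x_1},\dots,\delta_{x_m}$, for $m\ge2$ distinct points $x_j$.

\item[\bf(G)] There are sets $W_n\subset\Xi_n$, containing all points of
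$\Xi_n$ in a fixed neighbourhood of $\{x_1,\dots,x_m\}$, and measures
$\mu^j_n\to\delta_{x_j}$ such that
$\ms I_n(\mu^j_n)\prec s^W_{m+1}(n)$ for all $j$. Here $s^W_k$ are the
singular values of the generator of the trace on $W_n$.
\end{itemize}

Under (H0), condition (G) holds with $W_n=\Xi_n$ as soon as
$\liminf s_{m+1}(n)>0$.

The remaining hypotheses are used only in Theorem \ref{mt4}. They
concern given speeds $1\prec\theta^{(1)}_n\prec\cdots\prec
\theta^{(\mf q)}_n$ and given wells $\ms V^{p,j}_n$, with $\mf n_1=m$. Let
$\ms V^{(p)}_n=\cup_j\ms V^{p,j}_n$, let $R^{(p)}_n$ be the jump rates of
the trace on $\ms V^{(p)}_n$, and set
$r^{(p)}_n(i,j)=\sum_x\pi^{p,i}_n(x)\,R^{(p)}_n(x,\ms V^{p,j}_n)$.

\begin{itemize}
\item[\bf(H1)] For $i\ne j$, $\theta^{(p)}_nr^{(p)}_n(i,j)$ has a finite
limit $r^{(p)}(i,j)$. Let $\bb X^{(p)}$ be the chain with these rates.

\item[\bf(H2)] For $p<\mf q$, the wells $\ms V^{p+1,c}_n$ are the unions
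of the wells $\ms V^{p,j}_n$ over the closed irreducible classes of
$\bb X^{(p)}$.

\item[\bf(H3)] $\bb X^{(\mf q)}$ has only one closed irreducible class.

\item[\bf(H4)] $\pi^{1,j}_n\to\delta_{x_j}$ for all $j$, and
$\mu_n(\ms V^{(1)}_n)\to1$ whenever $\theta^{(1)}_n\ms I_n(\mu_n)$ is
bounded.

\item[\bf(H5)] There is $\beta_n\prec\theta^{(1)}_n$ such that, for all
$j$, $f$ and $z\in\ms V^{1,j}_n$,
\[
\sum_y\pi^{1,j}_n(y)\,[f(y)-f(z)]^2\;\le\;\frac{\beta_n}2
\sum_{x,y\in\ms V^{1,j}_n}\pi^{1,j}_n(x)\,R_n(x,y)\,[f(y)-f(x)]^2\;.
\]
\end{itemize}

\begin{remark}
These hypotheses follow from those of either main theorem of
\cite{lms}. Only the second part of (H4) needs comment. By (H0), the
limit points of a sequence with $\theta^{(1)}_n\ms I_n(\mu_n)$ bounded
are supported on $\{x_1,\dots,x_m\}$. Then $\mu_n(\ms V^{(1)}_n)\to1$ if
each $\ms V^{1,j}_n$ contains the points of $\Xi_n$ in a fixed ball
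around $x_j$, which is condition (H4b) of \cite{lms}. The same
conclusion is provided by their condition (H6b). Their condition (H6a)
is not needed.
\end{remark}

\subsection{Main results}

The first theorem has a single hypothesis.

\begin{theorem}
\label{mt1}
Suppose that $s_m(n)\prec s_{m+1}(n)$ for some $m\ge2$. Along
subsequences, there exist a hierarchy with
$m=\mf n_1>\cdots>\mf n_{\mf q+1}=1$ and wells $\ms V^{p,j}_n$ which
follow it, such that:
\begin{itemize}
\item[(a)] the speeds $\theta^{(p)}_n=1/s_{\mf n_p}(n)$ satisfy
$\theta^{(1)}_n\prec\cdots\prec\theta^{(\mf q)}_n$;
\item[(b)] $\theta^{(p)}_n\ms I_n$ converges strongly to $\bb I^{(p)}$,
with wells $\ms V^{p,j}_n$;
\item[(c)] if $1/s_{m+1}\prec\vartheta_n\prec1/s_m$, then
$\vartheta_n\ms I_n$ converges strongly to $0$, with wells
$\ms V^{1,j}_n$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{mt2}
Suppose that {\rm(H0)} and {\rm(G)} hold. Along subsequences, $\ms I_n$
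has a full $\Gamma$-expansion. Its speeds are
$\theta^{(p)}_n=1/s^W_{\mf n_p}(n)$, and its terms are $\ms I^{(0)}$ and
the functionals \eqref{lift} of a hierarchy with $\mf n_1=m$ and
$\pi^{(1)}_j=\delta_{x_j}$.
\end{theorem}

Condition (H0) alone is not enough, even for reversible chains (Example
\ref{ex1}). The next result characterises the gap. Call a sequence of
generators $\ms K_n$ on $\Xi_n$ a \emph{bounded perturbation} if $\pi_n$
is stationary for $\ms K_n$ and the total jump rates out of the points of
$\Xi_n$ are uniformly bounded.

\begin{theorem}
\label{mt3}
Fix $m\ge1$ and a positive sequence $\theta_n$. The following assertions
are equivalent.
\begin{itemize}
\item[(i)] $\theta_ns_{m+1}(n)\to\infty$.
\item[(ii)] For every bounded perturbation, the rate functional of
$\theta_n\ms L_n+\ms K_n$ converges strongly, along subsequences, to the
rate functional of a chain with at most $m$ states.
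\end{itemize}
For reversible chains, {\rm(i)} already follows from {\rm(ii)} with
$\ms K_n=0$.
\end{theorem}

The last statement fails without reversibility (Example \ref{ex2}). We
finally identify the expansion under the hypotheses of \cite{lms}.

\begin{theorem}
\label{mt4}
Suppose that {\rm(H0)--(H5)} hold; reversibility is not assumed. Then,
along the whole sequence, $\theta^{(p)}_n\ms I_n$ converges strongly to
$\bb I^{(p)}$, with wells $\ms V^{p,j}_n$. The speeds $\theta^{(p)}_n$,
the functional $\ms I^{(0)}$ and the functionals \eqref{lift} with
$\pi^{(1)}_j=\delta_{x_j}$ form a full $\Gamma$-expansion of $\ms I_n$.
\end{theorem}

\begin{remark}
In Theorem \ref{mt2} an ordinary spectral gap in the wells can take the
place of (H5). Let $W_n$ be the union of $m$ disjoint wells which contain
fixed neighbourhoods of the points $x_j$. Suppose that the inequality in
(H5) holds with the variance of $f$ on its left-hand side. If $f$ has
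mean zero on each well, and $\ms L^W_n$ is the generator of the trace,
then $\|f\|^2\le\beta_n\<f,-\ms L^W_nf\>$ in $L^2(\pi_n(\,\cdot\,|\,W_n))$.
Thus $s^W_{m+1}\ge1/\beta_n$, and (G) holds provided that
$\beta_n\ms I_n(\mu^j_n)\to0$ for some $\mu^j_n\to\delta_{x_j}$. By
Theorem \ref{mt4}, this is the case under the hypotheses of the first
theorem of \cite{lms}.
\end{remark}

\smallskip\noindent{\bf Outline of the proof.} The gap makes the
resolvent close, in operator norm, to a projection of finite rank.
Positivity forces this projection to be close to a conditional
expectation, which defines the wells. On each longer time-scale the
resolvent is then close to that of a matrix. In $L^2(\pi_n)$, wells whose
masses have different orders decouple, and this turns the matrix into a
Markov generator. Norm convergence of resolvents gives the convergence
of principal eigenvalues, and both $\Gamma$-convergence inequalities
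follow by duality.

\smallskip\noindent{\bf Organization of the paper.} Section \ref{sec3}
deals with the resolvent and Section \ref{sec4} with the principal
eigenvalue. Theorems \ref{mt1}--\ref{mt3} are proved in Section
\ref{sec5}, and Theorem \ref{mt4} in Section \ref{sec6}. Section
\ref{sec7} contains the application.

\section{Singular values and wells}
\label{sec3}

The main result of this section, Proposition \ref{p1}, replaces the
resolvent of $\ms L_n$ by that of a matrix. We often omit the index $n$,
and operators are compared in the operator norm of $L^2(\pi_n)$.

Let $U_\vartheta=(1-\vartheta\ms L_n)^{-1}$, $\vartheta>0$. This Markov
operator preserves $\pi_n$, so it is a contraction. For $T=U_\vartheta$
and $T=U_\vartheta^*$, we therefore have
\begin{equation}
\label{contr}
\|Tf-f\|^2\;\le\;2\,\<f,(1-U_\vartheta)f\>\;.
\end{equation}
Note also that $\vartheta\ms L_nU_\vartheta=U_\vartheta-1$. Let $\Pi_k$
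be the orthogonal projection on the first $k$ eigenfunctions of
$\ms L_n^*\ms L_n$. Then $\|\ms L_n\Pi_k\|\le s_k$ and
$s_{k+1}\|(1-\Pi_k)f\|\le\|\ms L_nf\|$. In particular,
\begin{equation}
\label{low}
\|(1-U_\vartheta)\Pi_k\|\;=\;\vartheta\,\|U_\vartheta\ms L_n\Pi_k\|
\;\le\;\vartheta s_k\;.
\end{equation}

\begin{lemma}
\label{l1}
For all $\vartheta>0$,
$\|U_\vartheta-\Pi_k\|\le2/(\vartheta s_{k+1})+\sqrt{2\vartheta s_k}$.
\end{lemma}

\begin{proof}
Write $U_\vartheta-\Pi_k=(1-\Pi_k)U_\vartheta-\Pi_k(1-U_\vartheta)$. The
first term has norm at most
$\|\ms L_nU_\vartheta\|/s_{k+1}\le2/(\vartheta s_{k+1})$. The adjoint of
the second one has norm at most $\sqrt{2\vartheta s_k}$, by \eqref{contr}
and \eqref{low}.
\end{proof}

Given disjoint sets $\ms V^1_n,\dots,\ms V^k_n$ of positive measure, let
\[
w_j=\pi_n(\ms V^j_n)\;,\quad e_j=\chi_{\ms V^j_n}/\sqrt{w_j}\;,\quad
J\xi=\sum_j\xi_je_j\;,\quad P=JJ^*\;.
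\]
Thus $J\colon\bb R^k\to L^2(\pi_n)$ is an isometry and $P$ an orthogonal
projection. We call the sets \emph{adapted} if $\|P-\Pi_k\|\to0$.

We use the higher-order Cheeger inequality, proved in \cite{lot} for
graphs and extended in \cite{mic} to general state spaces. It reads as
follows. Let $K$ be a self-adjoint Markov operator on $L^2(\pi)$, and
suppose that the $k$-th min-max value of $1-K$ is at most $\lambda>0$.
Then there are $k$ disjoint sets $A_j$ of positive measure such that
$\<\chi_{A_j},(1-K)\chi_{A_j}\>\le C_k\sqrt\lambda\,\pi(A_j)$, where $C_k$
depends only on $k$.

\begin{lemma}
\label{l2}
If $s_k<\infty$, for each $\vartheta>0$ there are $k$ disjoint sets such
that $\<e_j,(1-U_\vartheta)e_j\>\le C_k\sqrt{\vartheta s_k}$ for all $j$.
If $s_k\prec s_{k+1}$, there are $k$ adapted sets.
\end{lemma}

\begin{proof}
For $k=1$ take the whole space. For $k\ge2$, apply the Cheeger inequality
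to $K=(U_\vartheta+U^*_\vartheta)/2$. By \eqref{low}, we may take
$\lambda=\vartheta s_k$.

For the second assertion, choose $\vartheta_n$ with
$\vartheta_ns_k\to0$ and $\vartheta_ns_{k+1}\to\infty$. By \eqref{contr}
and Lemma \ref{l1}, $\|\Pi_ke_j-e_j\|\to0$ for each $j$. As $P$ and
$\Pi_k$ are orthogonal projections of rank $k$, $\|P-\Pi_k\|\to0$.
\end{proof}

Below, a vector $v\in\bb R^k$ is identified with the corresponding
diagonal matrix.

\begin{proposition}
\label{p1}
Let $1\le k'\le k$, and let $\theta_n$ be such that
\[
\theta_ns_{k'}\to0\;,\quad\liminf\theta_ns_{k'+1}>0\;,\quad
\limsup\theta_ns_k<\infty\;,\quad\theta_ns_{k+1}\to\infty\;.
\]
Fix $k$ adapted sets $\ms V^j_n$. Along subsequences, there exist a
$k\times k$ matrix $\mb A$ and a Markov generator $\bb L$ on
$\{1,\dots,k\}$ such that
\begin{gather}
\label{norm}
\big\|\,U_{t\theta_n}-J\,(1-t\mb A)^{-1}J^*\,\big\|\to0
\quad\text{for all }t>0\;,\\
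\label{det}
\det(\mb A+v)=\det(\bb L+v)\quad\text{for all }v\in\bb R^k\;.
\end{gather}
The generator $\bb L$ has $k'$ closed irreducible classes $\mf R_c$, with
stationary states $M_c$. The sets
$\widehat{\ms V}^c_n=\cup_{j\in\mf R_c}\ms V^j_n$ are adapted to
$\Pi_{k'}$, and $w_j/\pi_n(\widehat{\ms V}^c_n)\to M_c(j)$ for
$j\in\mf R_c$.
\end{proposition}

\begin{proof}
\emph{Step 1: the matrix $\mb A$.} Choose $\vartheta\prec\theta$ with
$\vartheta s_{k+1}\to\infty$. By Lemma \ref{l1},
$\|U_\vartheta-P\|\to0$. The resolvents commute, and
\[
U_{t\theta}\,(1-U_\vartheta)\;=\;\frac{\vartheta}{t\theta}\,
(1-U_{t\theta})\,U_\vartheta\;.
\]
Hence $U_{t\theta}(1-P)$ and $(1-P)U_{t\theta}$ vanish in the limit. In
other words, $U_{t\theta}=J\mb U_n(t)J^*+o(1)$, where
$\mb U_n(t)=J^*U_{t\theta}J$.

The operators $\theta\ms L_n\Pi_k$ are uniformly bounded. Pass to a
subsequence along which $\mb A_n=J^*\theta\ms L_n\Pi_kJ$ converges to a
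matrix $\mb A$. Applying $J^*$ to the identity
$U_{t\theta}(1-t\theta\ms L_n)\Pi_kJ=\Pi_kJ$ gives
$\mb U_n(t)(1-t\mb A_n)\to1$. Since $\mb U_n(t)$ is bounded, $1-t\mb A$
is invertible and $\mb U_n(t)\to(1-t\mb A)^{-1}$. This proves
\eqref{norm}. The matrices $\mb U_n(t)$ are contractions with
non-negative entries. Letting $t\to0$, we find that the off-diagonal
entries of $\mb A$ are non-negative and that $\mb A+\mb A^{\sf T}$ is
negative semidefinite.

\smallskip\noindent\emph{Step 2: the kernel of $\mb A$.} By the last
property, $\xi\cdot\mb A\xi=0$ implies $(\mb A+\mb A^{\sf T})\xi=0$. In
particular, $\ker\mb A=\ker\mb A^{\sf T}$. So $(1-t\mb A)^{-1}$ converges,
as $t\to\infty$, to the orthogonal projection $\mb P$ on $\ker\mb A$. By
Lemma \ref{l1}, $\limsup_n\|U_{t\theta}-\Pi_{k'}\|\le C/t$. Together with
\eqref{norm}, this gives
\begin{equation}
\label{ker}
\|\Pi_{k'}-J\mb PJ^*\|\to0\;,\quad\text{and hence}\quad
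\dim\ker\mb A=k'\;.
\end{equation}

\smallskip\noindent\emph{Step 3: the generator $\bb L$.} Pass to a
subsequence along which all ratios $w_i/w_j$ converge in $[0,\infty]$.
Write $i\sim j$ if the limit is positive and finite, and choose numbers
$a_j>0$ such that $w_i/w_j\to a_i/a_j$ for $i\sim j$. Since
$U_{t\theta}$ is Markov and preserves $\pi_n$,
\[
\sqrt{w_iw_j}\;\mb U_n(t)(i,j)\;=\;
\<\chi_{\ms V^i_n},U_{t\theta}\,\chi_{\ms V^j_n}\>
\;\le\;\min\{w_i,w_j\}\;.
\]
Therefore $(1-t\mb A)^{-1}(i,j)$ and $\mb A(i,j)$ vanish unless $i\sim j$.
Let $\mb B(i,j)=\mb A(i,j)\sqrt{a_j/a_i}$. For $i\sim j$, the entry
$(1-t\mb B)^{-1}(i,j)$ is the limit of
$\pi^i_n(U_{t\theta}\chi_{\ms V^j_n})$, and the other entries vanish. The
row sums of $(1-t\mb B)^{-1}$ are thus at most $1$, so $\mb B$ generates a
Markov chain with killing. The number of its recurrent classes is
$\dim\ker\mb B=k'\ge1$.

Fix a recurrent state, and let $\bb L$ be obtained from $\mb B$ by
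replacing the killing with a jump to this state. This changes neither the
communicating classes nor the corresponding diagonal blocks. As $\mb B$
is conjugate to $\mb A$ by a diagonal matrix, \eqref{det} follows. The
closed irreducible classes $\mf R_c$ of $\bb L$ are the recurrent classes
of $\mb B$, and each lies in one equivalence class of $\sim$.

Fix $c$, and let $\xi_j=\sqrt{a_j}$ on $\mf R_c$, $\xi_j=0$ elsewhere.
Since $\mb B\chi_{\mf R_c}=0$ on $\mf R_c$, we have $\mb A\xi=0$ on
$\mf R_c$. Thus $\xi\cdot\mb A\xi=0$, and
$\mb A\xi+\mb A^{\sf T}\xi=0$. Outside $\mf R_c$ both terms are
non-negative. Hence $\mb A\xi=\mb A^{\sf T}\xi=0$ everywhere. The
identity $\mb A^{\sf T}\xi=0$ says that the restriction of $a$ to
$\mf R_c$ is stationary for $\bb L$. This proves that
$w_j/\pi_n(\widehat{\ms V}^c_n)\to M_c(j)$. Moreover, the $k'$ vectors
$\sqrt{M_c}$ form an orthonormal basis of $\ker\mb A$, and $J\sqrt{M_c}$
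differs by $o(1)$ from the normalised indicator of
$\widehat{\ms V}^c_n$. By \eqref{ker}, these sets are adapted.
\end{proof}

\section{Principal eigenvalue estimates}
\label{sec4}

In this section we deduce strong convergence from \eqref{norm} and
\eqref{det}. Fix a speed $\theta_n$, wells $\ms V^j_n$, $j\in S$, and a
generator $\bb L$ on $S$ with rate functional $\bb I$. Let
\[
\Lambda_n(\phi)=\max_\mu\,\{\mu(\phi)-\theta_n\ms I_n(\mu)\}\;,\qquad
\Lambda(v)=\max_\omega\,\{\omega(v)-\bb I(\omega)\}\;.
\]
By the Donsker--Varadhan formula \cite{dv2} and the Perron--Frobenius
theorem, these numbers are eigenvalues of maximal real part of
$\theta_n\ms L_n+\phi$ and $\bb L+v$, respectively. The property we aim
at is
\begin{equation}
\label{eig}
\Lambda_n(\phi_n)-\Lambda\big((\pi^j_n(\phi_n))_{j\in S}\big)\to0
\quad\text{whenever }\sup_n\|\phi_n\|_\infty<\infty\;.
\end{equation}

\begin{proposition}
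\label{p2}
Conditions \eqref{norm} and \eqref{det} imply \eqref{eig}.
\end{proposition}

\begin{proof}
We may assume that $\pi^j_n(\phi_n)\to v_j$, that is,
$J^*\phi_nJ\to v$. Fix $\kappa>2\sup_n\|\phi_n\|_\infty$, and let
$T_n=(\kappa-\theta_n\ms L_n)^{-1}=\kappa^{-1}U_{\theta_n/\kappa}$. The
series
\[
G_n\;:=\;(\kappa-\theta_n\ms L_n-\phi_n)^{-1}\;=\;
\sum_{\ell\ge0}T_n\,(\phi_nT_n)^\ell
\]
converges uniformly in $n$. Applying \eqref{norm} to each term, we get
$\|G_n-J\mb GJ^*\|\to0$, where $\mb G=(\kappa-\mb A-v)^{-1}$.

Embed $L^2(\pi_n)$ isometrically in $\ell^2$ by sending $e_j$ to the
$j$-th basis vector, and extend $G_n$ by zero. Then $G_n$ converges in
norm to the operator $\mb G\oplus0$, which has finite rank. The spectral
radius is continuous at such an operator, because the spectrum is upper
semicontinuous and isolated eigenvalues are stable
\cite[Chapter IV, \S3]{kato}. The spectral radius of $G_n$ is
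$(\kappa-\Lambda_n(\phi_n))^{-1}$. By \eqref{det}, that of $\mb G$ is
$(\kappa-\Lambda(v))^{-1}$.
\end{proof}

The next lemma is standard. Write
$F^*(\phi)=\sup_\mu\{\mu(\phi)-F(\mu)\}$.

\begin{lemma}
\label{l3}
Let $Z$ be a compact metric space and
$F_n,F\colon\ms P(Z)\to[0,\infty]$ convex functionals, with $F$ lower
semicontinuous and not identically infinite. If
$F^*_n(\phi)\to F^*(\phi)$ for all $\phi\in C(Z)$, then $F_n$
$\Gamma$-converges to $F$.
\end{lemma}

\begin{proof}
Every subsequence has a $\Gamma$-convergent subsequence \cite{dm}. Its
limit $F'$ is convex and lower semicontinuous. Since $\ms P(Z)$ is
compact, infima converge, so that $(F')^*=F^*$. By the Fenchel--Moreau
theorem, $F'=F$.
\end{proof}

\begin{proposition}
\label{p3}
If \eqref{eig} holds, then $\theta_n\ms I_n$ converges strongly to
$\bb I$.
\end{proposition}

\begin{proof}
Suppose that $\theta_n\ms I_n(\mu_n)\le C$. Let
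$\bar\mu_n=\sum_j\mu_n(\ms V^j_n)\,\pi^j_n$, and let $g_n$ be the sign of
$\mu_n-\bar\mu_n$. For $M>0$, the function
$\phi_n=M\{g_n-\sum_j\pi^j_n(g_n)\chi_{\ms V^j_n}\}$ has mean zero on each
well. Thus $\Lambda_n(\phi_n)\to\Lambda(0)=0$, and
\[
M\,\|\mu_n-\bar\mu_n\|_1\;=\;\mu_n(\phi_n)\;\le\;
\theta_n\ms I_n(\mu_n)+\Lambda_n(\phi_n)\;\le\;C+o(1)\;.
\]
As $M$ is arbitrary, $\|\mu_n-\bar\mu_n\|_1\to0$. This proves (S1).

Let $Z=S\cup\{0\}$, and let $\Psi_n\colon\Xi_n\to Z$ be equal to $j$ on
$\ms V^j_n$ and to $0$ outside the wells. The functional
$F_n(\omega)=\inf\{\theta_n\ms I_n(\mu):\mu\circ\Psi_n^{-1}=\omega\}$ is
convex, and $F_n^*(v)=\Lambda_n(v\circ\Psi_n)\to\Lambda(v|_S)$. By Lemma
\ref{l3}, $F_n$ $\Gamma$-converges to $\bb I$, extended by $+\infty$ to
$\ms P(Z)$. The liminf inequality gives (S2). The limsup inequality and
the first part of the proof give (S3).
\end{proof}

Only the convexity and lower semicontinuity of $\bb I$, and
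$\min\bb I=0$, were used in this proof.

\begin{corollary}
\label{c1}
Suppose that $\theta_ns_{m+1}\to\infty$. Along subsequences, \eqref{eig}
holds, and $\theta_n\ms I_n$ converges strongly, for a chain with
$k\le m$ states and $k'$ closed irreducible classes. Here $k$ is the
number of indices $i$ for which $\theta_ns_i$ is bounded, and $k'$ the
number of those for which it tends to $0$.
\end{corollary}

\begin{proof}
Take a subsequence along which $\theta_ns_i$ converges in $[0,\infty]$
for all $i\le m$. Apply Lemma \ref{l2} and Propositions \ref{p1},
\ref{p2} and \ref{p3}.
\end{proof}

We conclude by showing that sets which are not charged by measures of
bounded cost can be deleted.

\begin{lemma}
\label{l4}
Let $W_n\subset\Xi_n$ contain the wells. Suppose that $\mu_n(W_n)\to1$
whenever $\theta_n\ms I_n(\mu_n)$ is bounded. If \eqref{eig} holds for
the trace on $W_n$, then it holds for the original chain.
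\end{lemma}

\begin{proof}
Let $z_n$ be the principal eigenvalue of $\theta_n\ms L^W_n+\phi_n$,
where $\ms L^W_n$ is the generator of the trace. Let $u$ be the harmonic
extension of the positive eigenfunction, and
$\psi_n=(\phi_n-z_n)\chi_{W_n}$. Then $u>0$ and
$(\theta_n\ms L_n+\psi_n)u=0$ on $\Xi_n$, so that $\Lambda_n(\psi_n)=0$.

The functions $\psi_n$ and $\phi_n-z_n$ are uniformly bounded. Hence
$\theta_n\ms I_n$ is bounded along the maximisers in
$\Lambda_n(\psi_n)$ and $\Lambda_n(\phi_n-z_n)$, and these maximisers
concentrate on $W_n$. As the two functions agree on $W_n$,
$\Lambda_n(\phi_n)-z_n=\Lambda_n(\phi_n-z_n)-\Lambda_n(\psi_n)\to0$.
\end{proof}

\section{Proof of Theorems \ref{mt1}, \ref{mt2} and \ref{mt3}}
\label{sec5}

\begin{proof}[Proof of Theorem \ref{mt1}]
Pass to a subsequence along which $s_k/s_{k+1}$ converges for all
$k\le m$. Let $m=\mf n_1>\cdots>\mf n_{\mf q+1}=1$ be the indices for
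which the limit is $0$. Then (a) holds, and the hypotheses of Proposition
\ref{p1} are fulfilled by $\theta^{(p)}_n$, with $k=\mf n_p$ and
$k'=\mf n_{p+1}$.

Lemma \ref{l2} provides $m$ adapted sets $\ms V^{1,j}_n$. Given adapted
sets $\ms V^{p,j}_n$, Proposition \ref{p1} provides, along a further
subsequence, a chain $\bb X^{(p)}$ with $\mf n_{p+1}$ closed irreducible
classes, and adapted sets $\ms V^{p+1,c}_n$ which satisfy \eqref{nest}.
Assertion (b) follows from Propositions \ref{p2} and \ref{p3}. In case
(c), Lemma \ref{l1} shows that \eqref{norm} holds at speed $\vartheta_n$
with $\mb A=0$, and the same two propositions apply with $\bb L=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt2}]
By (H0) and the compactness of $\ms P(\Xi)$, $\mu_n(W_n)\to1$ whenever
$\ms I_n(\mu_n)\to0$. So Lemma \ref{l4} applies at every diverging speed.
At such speeds, the conclusions of Corollary \ref{c1} and Theorem
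\ref{mt1}, which were derived from \eqref{eig}, hold for $\ms I_n$ with
$s^W_k$ in place of $s_k$.

By (H0), $\delta_{x_j}$ is the limit of a sequence along which
$\ms I_n\to0$. Replace $\mu^j_n$ by the term of this sequence whenever
the latter has a smaller cost. Then
$\ms I_n(\mu^j_n)\prec\min\{1,s^W_{m+1}\}$, and we may choose
$\vartheta_n\to\infty$ such that
\[
\vartheta_ns^W_{m+1}\to\infty\;,\qquad
\vartheta_n\ms I_n(\mu^j_n)\to0\quad\text{for all }j\;.
\]
Apply Corollary \ref{c1} at speed $\vartheta_n$, along a subsequence for
which the conditioned measures $\pi^i_n$ have weak limits $\nu_i$. By
(S1) and (S2), $\delta_{x_j}=\sum_i\omega^j_i\nu_i$ for stationary states
$\omega^j$ of the limiting chain. These $m$ stationary states are
linearly independent. Hence $k'=m$, that is, $\vartheta_ns^W_m\to0$.

Theorem \ref{mt1} now applies, and $\theta^{(1)}_n\succ\vartheta_n$
diverges. We may assume that the measures $\pi^{1,i}_n$ converge. By
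part (c) of that theorem, each $\delta_{x_j}$ is a convex combination of
their $m$ limits, and is therefore one of them. After relabelling,
$\pi^{1,j}_n\to\delta_{x_j}$. By \eqref{nest} and strong convergence,
$\theta^{(p)}_n\ms I_n$ $\Gamma$-converges to the functional
\eqref{lift}. Finally, $\ms I^{(1)}$ is finite exactly on the zero set of
$\ms I^{(0)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt3}]
Assume (i). A bounded perturbation can be written as $C(T_n-1)$, with
$T_n$ a Markov operator preserving $\pi_n$, so $\|\ms K_n\|\le2C$. By
\eqref{sv}, the $(m+1)$-th singular value of $\theta_n\ms L_n+\ms K_n$
diverges. Assertion (ii) follows from Corollary \ref{c1}.

Conversely, suppose that $\theta_ns_{m+1}$ is bounded along a
subsequence. Fix a large constant $M$ and let $U=U_{\theta_n/M}$. By
Lemma \ref{l2}, there are disjoint sets $A_0,\dots,A_m$ such that
$\<\chi_{A_i},U\chi_{A_i}\>\ge(7/8)\,\pi_n(A_i)$. Let
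$\pi^A_n=\pi_n(\,\cdot\,|\,A)$, and consider the bounded perturbation
\[
\ms K_nf\;=\;2M\sum_{i=0}^m\chi_{A_i}\,\{\pi^{A_i}_n(f)-f\}\;.
\]

Fix $A=A_i$. The functions $h=U\chi_A$ and $h^*=U^*\chi_A$ take values in
$(0,1]$, and $\rho:=\pi^A_n(h)=\pi^A_n(h^*)\ge7/8$. Let $\mu^i$ be the
probability measure proportional to $hh^*\pi_n$. Since
$\<h,h^*\>\le\pi_n(A)$ and $hh^*\ge h+h^*-1$,
\begin{equation}
\label{mass}
\mu^i(A_i)\;\ge\;2\rho-1\;\ge\;3/4\;.
\end{equation}
The operator
$\ms Bf=(\theta_n\ms L_n-M)f+M\rho^{-1}\pi^A_n(f)\,\chi_A$ satisfies
$\ms Bh=\ms B^*h^*=0$. So $f\mapsto h^{-1}\ms B(hf)$ is a Markov
generator with stationary state $\mu^i$. Its rate functional vanishes at
$\mu^i$, which means that $\mu^i(\ms Bu/u)\ge0$ for all $u>0$. As
$\rho^{-1}\le2$, we have $(\theta_n\ms L_n+\ms K_n)u\ge\ms Bu-Mu$ for
$u>0$. The rate functional of $\theta_n\ms L_n+\ms K_n$ is thus at most
$M$ at $\mu^i$.

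If (ii) held, (S1) would imply that some limit point of the
$(m+1)\times(m+1)$ matrices $(\mu^i(A_j))_{i,j}$ has rank at most $m$. By
\eqref{mass}, every limit point is strictly diagonally dominant, hence
invertible. This contradiction proves (i).

For a reversible chain $h^*=h$, and by \cite[Theorem 5]{dv1},
\[
\theta_n\ms I_n(\mu^i)\;=\;\frac{\<h,-\theta_n\ms L_nh\>}{\|h\|^2}
\;\le\;\frac{M\,\<h,\chi_A\>}{\|h\|^2}\;\le\;\frac M\rho\;.
\]
The same contradiction is then reached with $\ms K_n=0$.
\end{proof}

We close the section with the two examples announced above.

\begin{example}
\label{ex1}
Here is a reversible chain which satisfies (H0) and has no full
$\Gamma$-expansion along any subsequence. Let $\Xi=[0,1]$. For
$1\le k\le n$, choose distinct points $a_k\in(0,1/n)$ and
$b_k\in(1-1/n,1)$. Let $\eta_k=(1-1/k)\delta_{a_k}+(1/k)\delta_{b_k}$, let
$B_k$ be its support, and $\Xi_n=\{0\}\cup\bigcup_kB_k$. From $x\in B_k$
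the chain jumps to $y\in B_k$ at rate $\eta_k(y)$, and to $0$ at rate
$n^{-k}$. From $0$ it jumps to $y\in B_k$ at rate $n^{-2n}\eta_k(y)$. Then
\[
\ms I_n(\mu)=\sum_{k=1}^n\Big\{{\rm Var}_{\eta_k}\big(\sqrt{\mu/\eta_k}\,\big)
+\sum_{x\in B_k}\Big(\sqrt{n^{-k}\mu(x)}
-\sqrt{n^{-2n}\mu(0)\eta_k(x)}\Big)^2\Big\}\;.
\]
Since $\ms I_n(\eta_k)=n^{-k}$ and $\ms I_n(\delta_0)=n^{1-2n}$, condition
(H0) holds with the points $0$ and $1$.

Suppose that $\theta_n\ms I_n$ $\Gamma$-converges along a subsequence. If
$\theta_n/n^k\to\infty$ for all $k$, and $\theta_n\ms I_n(\mu_n)$ is
bounded, then $\mu_n(B_k)\to0$ for each $k$, and $\mu_n$ is close in
$\ell^1$ to a mixture of $\delta_0$ and the measures $\eta_k$. So the
limit is finite only at $\delta_0$. Otherwise
$\liminf\theta_n/n^k<\infty$ for some $k$, and the limit vanishes both at
$\delta_0$ and at $\lim_n\eta_{k+1}\ne\delta_0$. By induction on $p$,
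conditions (a) and (b) of Definition \ref{def1} force every $\ms I^{(p)}$
to have at least two zeros.
\end{example}

\begin{example}
\label{ex2}
Consider the walk which moves at rate $n$ along an oriented cycle of
length $n$, and take $\theta_n=1$. The number $z=\Lambda_n(\phi)$ solves
$\prod_x\{1+(z-\phi(x))/n\}=1$. Hence \eqref{eig} holds with one well, and
$\ms I_n$ converges strongly to the functional of the one-state chain.
Yet $s_k(n)$ is bounded for every $k$. The perturbations in Theorem
\ref{mt3} are therefore needed.

Now glue two such cycles at one vertex, from which the walk enters each
of them with probability $1/2$. The same computation gives \eqref{eig}
with two wells and $\Lambda(v)=\log\{(e^{v_1}+e^{v_2})/2\}$. So $\ms I_n$
converges strongly to $\sum_j\omega_j\log(2\omega_j)$. This is not of the
form $(\sqrt{a\omega_1}-\sqrt{b\omega_2})^2$, the rate functional of a
two-state chain. Thus, without reversibility, (S1) does not force a
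Markovian limit.
\end{example}

\section{Proof of Theorem \ref{mt4}}
\label{sec6}

Hypotheses (H0)--(H5) are assumed throughout this section. We verify
\eqref{norm} for the trace on $\ms V^{(p)}_n$. At level $p$, write
$w_j=\pi_n(\ms V^{p,j}_n)$, and let $\Phi(i,j)=w_i\,r^{(p)}_n(i,j)$ be the
stationary flow from one well to another. By stationarity, the flow into
any union of wells equals the flow out of it. This replaces the detailed
balance condition used in \cite{lms}. Applied to one well, it gives, by
(H1),
\begin{equation}
\label{flow}
\theta^{(p)}_n\,\Phi(i,j)\;\le\;C\min\{w_i,w_j\}\;,\qquad i\ne j\;.
\end{equation}

\begin{lemma}
\label{l5}
The wells follow the hierarchy, that is, \eqref{nest} holds.
\end{lemma}

\begin{proof}
If $r^{(p)}(i,j)>0$, then $w_i\le Cw_j$ by \eqref{flow}. So the masses in
a closed class $\mf R^{(p)}_c$ are comparable. Let $w$ be their sum. The
flow out of the class is $o(w/\theta^{(p)}_n)$, and hence so is the flow
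into it. Multiply the flow balance at $j\in\mf R^{(p)}_c$ by
$\theta^{(p)}_n/w$. In the limit, we find that every limit point of
$(w_j/w)_j$ is stationary for $\bb X^{(p)}$ restricted to the class. It
is thus equal to $M^{(p)}_c$.
\end{proof}

For $A\subset\ms V^{(p)}_n$, let ${\rm osc}_Af=\max_Af-\min_Af$ and
\[
D_p(A,f)\;=\;\frac12\sum_{x,y\in A}\pi_n(x)\,R^{(p)}_n(x,y)\,
[f(y)-f(x)]^2\;.
\]

\begin{lemma}
\label{l6}
For each $p$ there is $\beta^{(p)}_n\prec\theta^{(p)}_n$ such that, for
all $j$ and $f$,
\[
w_j\,\big({\rm osc}_{\ms V^{p,j}_n}f\big)^2\;\le\;
\beta^{(p)}_n\,D_p(\ms V^{p,j}_n,f)\;.
\]
\end{lemma}

\begin{proof}
For $p=1$ this follows from (H5) with $\beta^{(1)}_n=4\beta_n$, because
$R_n\le R^{(1)}_n$. Assume it holds at level $p$, and let
$A=\ms V^{p+1,c}_n$. Take $i,j\in\mf R^{(p)}_c$ with $r^{(p)}(i,j)>0$, and
let $\delta$ be the distance between the sets $f(\ms V^{p,i}_n)$ and
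$f(\ms V^{p,j}_n)$. Then $\Phi(i,j)\,\delta^2\le2D_p(A,f)$. By Lemma
\ref{l5}, $\pi_n(A)\le C\theta^{(p)}_n\Phi(i,j)$.

The class is irreducible. So ${\rm osc}_Af$ is bounded by the sum of these
distances and of the oscillations on the wells contained in $A$. By the
induction hypothesis and Lemma \ref{l5},
$\pi_n(A)({\rm osc}_Af)^2\le C\theta^{(p)}_nD_p(A,f)$. Since
$D_p(A,f)\le D_{p+1}(A,f)$, we may take
$\beta^{(p+1)}_n=C\theta^{(p)}_n$.
\end{proof}

\begin{proposition}
\label{p4}
The trace on $\ms V^{(p)}_n$ satisfies \eqref{eig} at speed
$\theta^{(p)}_n$, with wells $\ms V^{p,j}_n$ and with the generator
$\bb L$ of $\bb X^{(p)}$.
\end{proposition}

\begin{proof}
Let $\ms A$ be the generator of the trace multiplied by
$\theta=\theta^{(p)}_n$. We work in $L^2(\ms V^{(p)}_n,\pi_n)$; the
normalisation of the measure does not affect \eqref{norm}. The matrix
$\mb A_n=J^*\ms AJ$ has off-diagonal entries
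$\theta\,\Phi(i,j)/\sqrt{w_iw_j}$, and is conjugate, by a diagonal
matrix, to the generator with rates $\theta r^{(p)}_n$. By \eqref{flow}
and (H1) it is bounded, and every limit point $\mb A$ satisfies
\eqref{det}. Also, $\xi\cdot\mb A_n\xi\le0$, so
$\|(1-t\mb A_n)^{-1}\|\le1$.

Fix $t>0$ and $g$ with $\|g\|\le1$. Let $f=(1-t\ms A)^{-1}g$ and
$\zeta=f-Pf$. As
$t\theta D_p(\ms V^{(p)}_n,f)=\<f,-t\ms Af\>=\<f,g-f\>\le1$, Lemma
\ref{l6} gives
\begin{equation}
\label{zeta}
\sqrt{w_j}\,\max_{\ms V^{p,j}_n}|\zeta|\;\le\;
\epsilon_n:=\big(\beta^{(p)}_n/t\theta\big)^{1/2}\;\to\;0\;.
\end{equation}
Let $V=\ms V^{p,i}_n$ and $q(x,y)=\pi_n(x)R^{(p)}_n(x,y)$. By
stationarity,
\[
\<\chi_V,\ms A\zeta\>\;=\;\theta\sum_{x\in V,\,y\notin V}q(x,y)\,\zeta(y)
\;-\;\theta\sum_{x\notin V,\,y\in V}q(x,y)\,\zeta(y)\;.
\]
By \eqref{flow} and \eqref{zeta}, this is at most $C\epsilon_n\sqrt{w_i}$
in absolute value. Hence $|J^*\ms A\zeta|\le C\epsilon_n$, and
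$\|\zeta\|\le C\epsilon_n$ by \eqref{zeta}. Applying $J^*$ to the equation
for $f$ yields $(1-t\mb A_n)J^*f=J^*g+tJ^*\ms A\zeta$. Therefore
\[
\|f-J(1-t\mb A_n)^{-1}J^*g\|\;\le\;C(1+t)\,\epsilon_n\;,
\]
uniformly in $g$. So \eqref{norm} holds along every subsequence for which
$\mb A_n$ converges, and Proposition \ref{p2} gives \eqref{eig} along it.
Since $\Lambda$ does not depend on the subsequence, \eqref{eig} holds
along the whole sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt4}]
We claim that $\mu_n(\ms V^{(p)}_n)\to1$ whenever
$\theta^{(p)}_n\ms I_n(\mu_n)$ is bounded. For $p=1$ this is part of (H4).
If the claim holds for $p$, then Proposition \ref{p4}, Lemma \ref{l4} and
Proposition \ref{p3} show that $\theta^{(p)}_n\ms I_n$ converges strongly
to $\bb I^{(p)}$. Let now $\theta^{(p+1)}_n\ms I_n(\mu_n)$ be bounded, so
that $\theta^{(p)}_n\ms I_n(\mu_n)\to0$. By (S1) and (S2), every limit
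point of $(\mu_n(\ms V^{p,j}_n))_j$ is a stationary state of
$\bb X^{(p)}$, and is supported on the closed classes. By (H2), the claim
holds for $p+1$.

This proves strong convergence at all levels. By (H4) and Lemma \ref{l5},
$\pi^{p,j}_n\to\pi^{(p)}_j$, and $\theta^{(p)}_n\ms I_n$
$\Gamma$-converges to \eqref{lift}. The other conditions of Definition
\ref{def1} follow from (H0), (H2) and (H3).
\end{proof}

\section{Random perturbations of dynamical systems}
\label{sec7}

We now apply the theory to two families of processes on $\Xi=\bb T^d$.

\begin{itemize}
\item[\bf(RW)] The random walk on $\Xi_n=n^{-1}\bb Z^d/\bb Z^d$ which
jumps from $x$ to $x+e/n$ at rate $n\,r_e(x)+O(1)$, uniformly in $x$.
Here $e$ runs over the $2d$ unit vectors of $\bb Z^d$, and the functions
$r_e\in C^1(\bb T^d)$ are positive. Let $b=\sum_er_e\,e$.

\item[\bf(DP)] The diffusion on $\Xi_n=\bb T^d$ with generator
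$\ms L_n=b\cdot\nabla+n^{-1}a:\nabla^2$, where $b$ and $a$ are smooth and
$a$ is positive definite. In this case $n$ may be real. The supremum in
\eqref{dv} is over $C^2$ functions, and the spaces $E$ in \eqref{sv} lie
in the domain of $\ms L_n$.
\end{itemize}

Our only assumption concerns the flow $\varphi_t$ of $\dot x=b(x)$.

\begin{itemize}
\item[\bf(F)] There are $m\ge2$ disjoint, compact, invariant and
asymptotically stable sets $K_1,\dots,K_m$, and the union of their basins
of attraction is dense. Each $K_j$ is the $\omega$-limit set of a point
$x_j\in K_j$.
\end{itemize}

\begin{theorem}
\label{mt5}
Suppose that {\rm(F)} holds, for {\rm(RW)} or {\rm(DP)}. There is $c>0$
such that
\begin{equation}
\label{gap}
s_m(n)\le e^{-cn}\;\text{ for large }n\;,\qquad
\liminf_{n\to\infty}\,n^{-1}\log s_{m+1}(n)\ge0\;.
\end{equation}
Along subsequences, there exist measures $\pi^{(1)}_j\in\ms P(K_j)$ and a
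hierarchy with $\mf n_1=m$ for which the following holds.
\begin{itemize}
\item[(a)] For $0<\delta<c$, $e^{\delta n}\ms I_n$ $\Gamma$-converges to
the functional which vanishes on the convex hull of the measures
$\pi^{(1)}_j$ and is infinite elsewhere.
\item[(b)] The speeds $\theta^{(p)}_n=1/s_{\mf n_p}(n)$ satisfy
$\theta^{(1)}_n\prec\cdots\prec\theta^{(\mf q)}_n$, and
$\theta^{(p)}_n\ms I_n$ $\Gamma$-converges to the functional \eqref{lift}.
\end{itemize}
\end{theorem}

\begin{remark}
Suppose that $b$ has a strict Lyapunov function and finitely many zeros,
all hyperbolic, at least two of them stable. The stable manifolds of the
unstable zeros are Lebesgue null, so (F) holds and
$\pi^{(1)}_j=\delta_{x_j}$. Theorem \ref{mt5} then completes, along
subsequences, any known pre-metastable expansion whose last zero set is
the convex hull of the $\delta_{x_j}$.

This covers the random walk in a potential field of \cite{lms}, speeded
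up by $n$, for every Morse potential of class $C^{2,1}$. Conditions
(F4)--(F6) of that article, which place all saddle points at the same
height, are not needed. It also covers the periodic, uniformly elliptic
version of the diffusions of \cite{ks}, whose pre-metastable terms are
obtained there without the hierarchy assumption.
\end{remark}

The proof rests on one criterion for each bound in \eqref{gap}. Both hold
for any irreducible finite chain, as well as for (DP).

\begin{lemma}
\label{l7}
{\rm(a)} Let $\nu_1,\dots,\nu_m$ be probability measures and
$\alpha\in(0,1)$. Suppose that for each $x$ there is $j$ with
$U_1(x,\cdot)\ge\alpha\,\nu_j$. Then $s_{m+1}\ge\alpha/2$.

{\rm(b)} Let $u_1,\dots,u_m\ge0$ be orthonormal functions in the domain of
$\ms L_n$, with $\ms L_nu_j\ge-\lambda u_j$ for some $\lambda>0$. Then
$\|U_\vartheta u_j-u_j\|^2\le2\vartheta\lambda$ for all $\vartheta>0$, and
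$s_m\le8m\lambda$.
\end{lemma}

\begin{proof}
(a) The range of $\Pi_{m+1}$ contains a function $f\ne0$ with
$\nu_j(f)=0$ for all $j$. The measure $U_1(x,\cdot)-\alpha\nu_j$ has mass
$1-\alpha$. By Schwarz inequality, $(U_1f)^2\le(1-\alpha)\,U_1(f^2)$, and
so $\|U_1f\|\le(1-\alpha/2)\|f\|$. By \eqref{low},
$s_{m+1}\|f\|\ge\|f-U_1f\|\ge(\alpha/2)\|f\|$.

(b) We have $U_\vartheta u_j\ge u_j/(1+\vartheta\lambda)$, and the first
bound follows from \eqref{contr}. Take $\vartheta=1/(8m\lambda)$. For $f$
in the span of the $u_j$, $\|U_\vartheta f-f\|\le\|f\|/2$. Hence
$g=U_\vartheta f$ satisfies $\vartheta\|\ms L_ng\|\le\|f\|/2\le\|g\|$.
These functions $g$ form a space of dimension $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt5}]
\emph{Step 1: the lower bound on $s_{m+1}$.} Let $P_t$ be the semigroup,
and $\mf u^y$ the uniform probability measure on the points of $\Xi_n$
within distance $d/n$ of $y$. There is $c_0\in(0,1)$ such that, for large
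$n$,
\[
P_{1/n}(x,\cdot)\;\ge\;c_0\,\mf u^y\quad\text{if }|x-y|\le(d+4)/n\;.
\]
To see this, rescale space and time by $n$. The walk then has rates
bounded above and below. The diffusion becomes uniformly elliptic, with
uniformly bounded and Lipschitz coefficients, and Aronson's Gaussian
lower bound \cite{ar} applies. Fix $\delta>0$ and let
$N=\lceil\delta n\rceil$. Iterating along $N$ equally spaced points,
\begin{equation}
\label{jump}
P_{N/n}(x,\cdot)\;\ge\;c_0^N\,\mf u^y\quad\text{if }|x-y|\le4\delta\;.
\end{equation}

By (F), there is a finite $\delta$-net of $\bb T^d$ contained in the union
of the basins. Let $y$ be a point of this net, in the basin of $K_j$.
There are times $t_1,t_2$ and a point $y'$ on the orbit of $x_j$ such that
$|\varphi_{t_1}(y)-y'|<2\delta$ and $|\varphi_{t_2}(y')-x_j|<\delta$. By
the law of large numbers \cite{ek,fw}, for large $n$, the process started
within distance $d/n$ of $y$ is within distance $\delta$ of
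$\varphi_{t_1}(y)$ at time $t_1$, with probability at least $1/2$. The same
holds for $y'$ and $t_2$.

Starting from $x$, use \eqref{jump} to reach the nearest point $y$ of the
net, follow the flow, use \eqref{jump} to reach $y'$, follow the flow
again, and use \eqref{jump} to reach $x_j$. We obtain
$P_t(x,\cdot)\ge\frac14c_0^{3N}\mf u^{x_j}$ for some $j$ and some $t\le T$,
where $T$ depends only on $\delta$. Since
$U_1=\int_0^\infty e^{-s}P_s\,ds\ge e^{-t}P_tU_1$, Lemma \ref{l7}(a)
applies with $\nu_j=\mf u^{x_j}U_1$ and $\alpha=\frac14e^{-T}c_0^{3N}$.
Letting $n\to\infty$ and then $\delta\to0$ gives the second bound in
\eqref{gap}.

\smallskip\noindent\emph{Step 2: the upper bound on $s_m$.} By the
converse Lyapunov theorem \cite{wil}, there are $h_0>0$ and smooth
functions $G_j\ge0$ on $\bb T^d$, vanishing exactly on $K_j$, such that
$b\cdot\nabla G_j<0$ on $\{0<G_j\le2h_0\}$. We may assume that the sets
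$\{G_j\le2h_0\}$ are disjoint. Fix $0<h\le h_0$, and let
$\psi=\exp\{n\epsilon(G_j-2h)\}$, $0<\epsilon\le1$. In both models,
\[
\ms L_n\psi\;=\;n\epsilon\,\psi\,\{\,b\cdot\nabla G_j+O(\epsilon)+O(1/n)\,\}\;.
\]
Fix $\epsilon$ so small that $\ms L_n\psi\le0$ on $\{h\le G_j\le2h\}$ for
large $n$. Let $u_j=(1-\psi)_+^3$. By convexity,
$\ms L_nu_j\ge-3(1-\psi)_+^2\,\ms L_n\psi$. The right-hand side is
non-negative on $\{G_j\ge h\}$. On $\{G_j<h\}$ it is at least
$-Cne^{-n\epsilon h}$, while $u_j\ge1/2$. Thus
$\ms L_nu_j\ge-\lambda_nu_j$ with $\lambda_n=Cne^{-n\epsilon h}$. The
functions $u_j$ have disjoint supports. We normalise them, and Lemma
\ref{l7}(b) gives the first bound in \eqref{gap}.

\smallskip\noindent\emph{Step 3: the hierarchy.} Section \ref{sec3} uses
only that $U_\vartheta$ is a compact Markov operator preserving $\pi_n$,
and that $s_2>0$. It therefore applies to (DP) as well. So does
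Proposition \ref{p2} for a fixed smooth $\phi$, because $\Lambda_n(\phi)$
is then an eigenvalue of maximal real part of $\theta_n\ms L_n+\phi$
\cite{dv2}. As in the proof of Theorem \ref{mt1}, we obtain a hierarchy
and adapted wells which follow it. We may assume that $\pi^{1,j}_n$ has a
weak limit $\pi^{(1)}_j$.

To locate these limits, take $\vartheta=e^{\delta n}$ with
$0<\delta<\min\{c,\epsilon h\}$. By Lemmata \ref{l1} and \ref{l7}(b),
$\|Pu_j-u_j\|\to0$. Every limit point of the matrices $(\<u_j,e_i\>)$ is
thus orthogonal with non-negative entries, hence a permutation matrix. By
Schwarz inequality, $\pi^{1,i}_n(G_j<2h)\ge\<u_j,e_i\>^2$. After
relabelling, $\pi^{(1)}_j$ is therefore supported on $\{G_j\le2h\}$. As
$h$ is arbitrary and the sets $\{G_j\le2h_0\}$ are disjoint,
$\pi^{(1)}_j$ is supported on $K_j$.

By Proposition \ref{p2}, at speed $\theta^{(p)}_n$,
$\Lambda_n(\phi)$ converges to
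$\Lambda((\pi^{(p)}_j(\phi))_j)=(\ms I^{(p)})^*(\phi)$ for smooth $\phi$.
Both sides are $1$-Lipschitz in the uniform norm, so this extends to
continuous $\phi$. Lemma \ref{l3}, with $Z=\bb T^d$, gives (b). The same
argument at speed $e^{\delta n}$, with $\mb A=\bb L=0$, gives (a).
\end{proof}

\begin{remark}
\label{rmsub}
Subsequences cannot be avoided in Theorem \ref{mt5}, even for reversible
diffusions on the circle. Let $a=1$ and $b=-F'$, where the smooth function
$F$ has exactly two local minima $x_1,x_2$ and two local maxima, and no
other critical point. Suppose that, for small $y$,
\[
F(x_1+y)=e^{-1/|y|}\;,\quad F(x_2+y)=e^{-1/(|y|g(y))}\;,\quad
g(y)=2+\sin\log|y|\;.
\]
The integrals of $e^{-nF}$ near $x_1$ and $x_2$ are asymptotic to
$2/\log n$ and $2y_n$, respectively, where $y_ng(y_n)=1/\log n$. Their
ratio $g(y_n)$ oscillates, so $\pi_n$ has no limit. An expansion along the
whole sequence would force $\pi_n$ to converge to the unique zero of its
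last term. We do not know whether subsequences are needed when all zeros
of $b$ are hyperbolic and $b$ has a strict Lyapunov function.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ar} D. G. Aronson: Non-negative solutions of linear parabolic
equations. Ann. Scuola Norm. Sup. Pisa {\bf 22}, 607--694 (1968).

\bibitem{bl} J. Beltr\'an, C. Landim: Tunneling and metastability of
continuous time Markov chains. J. Stat. Phys. {\bf 140}, 1065--1114
(2010).

\bibitem{bgl} L. Bertini, D. Gabrielli, C. Landim: Metastable
$\Gamma$-expansion of finite state Markov chains level two large
deviations rate functions. Ann. Appl. Probab. {\bf 34}, 3820--3869 (2024).

\bibitem{cha} S. Chatterjee: Spectral gap of nonreversible Markov chains.
arXiv:2310.10876.

\bibitem{choi} K. Choi: A $\Gamma$-convergence of level-two large
deviation for metastable systems: the case of zero-range processes.
arXiv:2405.10631.

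\bibitem{dm} G. Dal Maso: \emph{An Introduction to $\Gamma$-Convergence}.
Birkh\"auser, 1993.

\bibitem{dav} E. B. Davies: Metastable states of symmetric Markov
semigroups I. Proc. London Math. Soc. {\bf 45}, 133--150 (1982).

\bibitem{gm} G. Di Ges\`u, M. Mariani: Full metastable asymptotic of the
Fisher information. SIAM J. Math. Anal. {\bf 49}, 3048--3072 (2017).

\bibitem{dv1} M. D. Donsker, S. R. S. Varadhan: Asymptotic evaluation of
certain Markov process expectations for large time, I. Comm. Pure Appl.
Math. {\bf 28}, 1--47 (1975).

\bibitem{dv2} M. D. Donsker, S. R. S. Varadhan: On a variational formula
for the principal eigenvalue for operators with maximum principle. Proc.
Nat. Acad. Sci. USA {\bf 72}, 780--783 (1975).

\bibitem{ek} S. N. Ethier, T. G. Kurtz: \emph{Markov Processes:
Characterization and Convergence}. Wiley, 1986.

\bibitem{fw} M. I. Freidlin, A. D. Wentzell: \emph{Random Perturbations of
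Dynamical Systems}. Third edition, Springer, 2012.

\bibitem{gs} B. Gaveau, L. S. Schulman: Theory of nonequilibrium
first-order phase transitions for stochastic dynamics. J. Math. Phys.
{\bf 39}, 1517--1533 (1998).

\bibitem{kato} T. Kato: \emph{Perturbation Theory for Linear Operators}.
Second edition, Springer, 1976.

\bibitem{ks} D. Kim, I. Seo: Gamma expansions of level two large deviation
rate functionals for metastable diffusions. arXiv:2610.22117.

\bibitem{kl} S. Kim, C. Landim: $\Gamma$-expansion of the measure-current
large deviations rate functional of non-reversible finite-state Markov
chains. Stochastic Process. Appl. (2025).

\bibitem{l23} C. Landim: Metastability from the large deviations point of
view: a $\Gamma$-expansion of the level two large deviations rate
functional of non-reversible finite-state Markov chains. Stochastic
Process. Appl. {\bf 165}, 275--315 (2023).

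\bibitem{llm} C. Landim, J. Lee, M. Mariani: The Gamma expansion of the
level two large deviation rate functional for reversible diffusion
processes. arXiv:2509.13222.

\bibitem{res} C. Landim, D. Marcondes, I. Seo: A resolvent approach to
metastability. J. Eur. Math. Soc. (2025). arXiv:2102.00998.

\bibitem{lm} C. Landim, C. Maura: Full $\Gamma$-expansion for the
level-two large deviation rate functionals of non-reversible
one-dimensional diffusions with periodic boundary conditions.
arXiv:2606.17859.

\bibitem{lms} C. Landim, R. Misturini, F. Sau: Full $\Gamma$-expansion of
reversible Markov chains level two large deviations rate functionals. Ann.
Appl. Probab. {\bf 34}, 5578--5614 (2024).

\bibitem{lot} J. R. Lee, S. Oveis Gharan, L. Trevisan: Multiway spectral
partitioning and higher-order Cheeger inequalities. J. ACM {\bf 61},
Art.~37 (2014).

\bibitem{mac} K. Macieszczak, D. C. Rose, I. Lesanovsky, J. P. Garrahan:
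Theory of classical metastability in open quantum systems.
arXiv:2006.01227.

\bibitem{mic} L. Miclo: On hyperboundedness and spectrum of Markov
operators. Invent. Math. {\bf 200}, 311--343 (2015).

\bibitem{wil} F. W. Wilson: Smoothing derivatives of functions and
applications. Trans. Amer. Math. Soc. {\bf 139}, 413--428 (1969).

\end{thebibliography}

\end{document}
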